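\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\Zo}{Z^{\circ}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title{The central geometry of arbitrary dimer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the center of a dimer algebra on a closed oriented surface of positive genus, over any field. Without assuming nondegeneracy, we show that $Z$ has Krull dimension $3$ or $1$. Contrary to earlier claims, $\Spec Z$ can be reducible, even for a nondegenerate quiver on a torus. If the quiver is nondegenerate or has no bigons, we classify the additional curves in $\Spec Z$ and find their multiplicities. On a torus, we determine the locus that forms the positive dimensional point of the principal component, and the geometric dimension of this point, by counting perfect matchings.
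\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is any field, and $Q$ is a dimer quiver on a closed connected oriented surface $\Sigma$ of positive genus, with dimer algebra $A$ and center $Z$. If $Q$ is a nondegenerate cancellative quiver on a torus, then $Z$ is the toric Gorenstein ring $S$ defined by the polygon $\Delta$ of perfect matchings \cite{Br,Bo2}. Beil studied nondegenerate quivers on a torus that are not cancellative, over an uncountable algebraically closed field. His main theorem \cite[Theorem 1.1]{B1} states that $\dim Z=3$, and that $\hat Z:=Z/\operatorname{nil}Z$ and the ghor center $R$ are domains depicted by $S$, each with a unique closed point of positive geometric dimension. It does not identify this point in terms of $\Delta$, nor decide whether it is a curve or a surface.

We answer both questions, and compute $\dim Z$ for every $Q$. We also find that the assertion about $\hat Z$ must be corrected, because $\hat Z$ need not be a domain. Its role is played by the \emph{principal center} $\Zo:=Z/T$, where $T$ is the ideal of elements killed by a power of the unit cycle $\sigma$.

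Call $Q$ \emph{balanced} if it has equally many clockwise and counterclockwise faces. The \emph{vertex points} of $\Spec Z$ are the annihilators of the vertex simple modules. A \emph{tube} of width $m\geq1$ is, roughly, a stack of $m+1$ parallel zigzag cycles whose two outer sides are nilpotent modulo $\sigma$ and whose inner sides are not (Definition \ref{tubedef}). There are at most as many tubes as zigzags. Our main theorems are the following.

\begin{Theorem}\label{main1} (Theorems \ref{dimension} and \ref{components}, Example \ref{family}.)
\begin{enumerate}
\item For every dimer quiver, $\dim Z=3$ if $\Sigma$ is a torus and $Q$ is balanced, and $\dim Z=1$ otherwise. The scheme $\Spec\Zo$ is an irreducible component of $\Spec Z$ of this dimension, and all other components have dimension at most $1$.
\item Suppose $Q$ has no faces of length two, which is no restriction if $Q$ is nondegenerate. Then the other components are one rational curve for each tube, and possibly some vertex points. Away from its vertex point, the curve of a tube of width $m$ is an open subscheme
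$$\Spec k[t^{\pm1},\sigma]/(\sigma^{\lceil m/2\rceil})\subset\Spec Z.$$
If $Q$ is nondegenerate, there is a single vertex point $\mathfrak z_0$, and it lies on every component.
\item Every finite list of widths occurs among the tubes of some nondegenerate dimer quiver on a torus.
\end{enumerate}
\end{Theorem}

On a torus, each nonempty face $\tau$ of $\Delta$ defines a torus orbit $O_\tau\subset\Spec S$ of dimension $2-\dim\tau$. Let $\ell(\tau)$ be the lattice length of a side $\tau$, and put $\ell(\tau)=0$ for a corner. We call a face $\tau\neq\Delta$ \emph{regular} if exactly $2^{\ell(\tau)}$ perfect matchings lie on $\tau$, and no nontrivial contractible cycle of $Q$ avoids a perfect matching. The second condition is automatic if $Q$ is nondegenerate. All other nonempty faces, including $\Delta$, are \emph{irregular}.

\begin{Theorem}\label{main2} (Theorems \ref{depiction}, \ref{criterion} and \ref{geometric}.)
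Let $Q$ be a dimer quiver on a torus with at least one perfect matching. Let $P$ be $\Zo$ or, if $Q$ is nondegenerate, $R$.
\begin{enumerate}
\item $P$ is depicted by $S$. The morphism $\Spec S\to\Spec P$ collapses the orbits of the irregular faces to a single closed point $\m_0$, and is an isomorphism elsewhere.
\item If $Q$ is nondegenerate, then it is cancellative if and only if each side $\tau$ of $\Delta$ carries exactly $2^{\ell(\tau)}$ perfect matchings. When this fails, $\mathfrak z_0$ is the only point at which $Z$ itself is not locally noetherian.
\item Unless $Q$ is nondegenerate and cancellative, $\m_0$ is the unique closed point of $\Spec P$ of positive geometric dimension, and
$$\gdim\m_0=\begin{cases}2&\text{if some corner of $\Delta$ is irregular,}\\ 1&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{Theorem}

The irreducibility of $\Spec Z$ and the inclusion $\hat Z\subseteq R$ are asserted in \cite[Theorem 1.1]{B2}. Example \ref{counterexample}, which has five vertices and can be checked by hand, contradicts both. Since the results of \cite{B2} are used in \cite{B1} and \cite{B3}, we rely on none of these three articles. Our proofs recover the statements of \cite[Theorem 1.1]{B1} on $R$ and on Krull dimensions, and the equivalence of cancellativity and noetherianity in \cite{B3}.

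That a cancellative quiver has $2^{\ell(\tau)}$ matchings on each side is known from work of Gulotta and Broomhead \cite{G,Br}; Theorem \ref{main2}.2 supplies the converse. In higher genus, the center of a consistent dimer algebra is described in \cite[\S4.1]{W}. Baur and Beil \cite{BB} extend the theory in another direction, to the quotients of dimer algebras called geodesic ghor algebras, which we do not study. One case is left incomplete here: for a degenerate quiver with faces of length two, we bound the dimension of the additional components but do not list them.

Our main tool is a cancellation property that holds in every dimer algebra modulo $\sigma$ (Lemma \ref{cancel}). It shows that a central element which is not nilpotent modulo $\sigma$ gives rise to annuli or tori immersed in $\Sigma$. We read off the geometry of $Z$ from these surfaces.

\section{Preliminary definitions}

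Paths are composed from left to right, and $e_i$ is the trivial path at a vertex $i$.

\subsection{Dimer algebras and the matching polygon}

\begin{Definition}
A \emph{dimer quiver} is a finite quiver $Q$ embedded in $\Sigma$ whose faces are discs bounded by oriented cycles of length at least two, the \emph{unit cycles}. Each arrow $a$ has a \emph{positive} unit cycle $aa^+$ on its left and a \emph{negative} one $aa^-$ on its right. The \emph{dimer algebra} is
$$A:=kQ/\langle a^+-a^-\mid a\in Q_1\rangle.$$

A \emph{flip} replaces a subpath $a^\pm$ by $a^\mp$, and we write $p\equiv q$ if $p$ and $q$ are related by flips. The classes of paths form a basis of $A$. The \emph{terms} of an element are the classes that occur in it. We call $Q$ \emph{cancellative} if each of $pr\equiv qr$ and $rp\equiv rq$ implies $p\equiv q$.

A \emph{perfect matching} is a set $D$ of arrows that meets each unit cycle exactly once. The number $D(p)$ of arrows of a path $p$ that lie in $D$ is invariant under flips. We call $Q$ \emph{nondegenerate} if every arrow lies in a perfect matching.
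\end{Definition}

The unit cycles at a vertex are equal in $A$, and their sum $\sigma$ over the vertices is central. The vertex points are the maximal ideals $\{z\in Z\mid e_i\text{ is not a term of }z\}$, and we denote their intersection by $Z_+$. If $Q$ is nondegenerate, then $\sum_DD$ grades $A$ with all arrows in positive degree. In this case $Z=k\oplus Z_+$, and $\mathfrak z_0=Z_+$ contains every minimal prime.

\begin{Remark}\label{bigons}
Let $ab$ be a face of length two, or \emph{bigon}, of a nondegenerate quiver; say it is positive. The negative faces of $a$ and $b$ are distinct, since otherwise the remaining arrows of that face would lie in no perfect matching. The relations $b=a^-$ and $a=b^-$ allow us to delete $a$ and $b$ and merge the three faces. This changes neither $A$ nor the perfect matchings, regarded as gradings of $A$. So a nondegenerate quiver may be assumed to have no bigons.
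\end{Remark}

Let $M$ be the group of integral $1$-cycles of $Q$ modulo differences of unit cycles. A cycle $p$ has a \emph{degree} $\deg p\in M$. We write $\bx^u\in k[M]$ for the monomial of $u\in M$. Since $A$ is finitely generated, the center of $A[z^{-1}]$ is $Z[z^{-1}]$ for each $z\in Z$. The following computation is standard; compare \cite{Bo1,W}.

\begin{Lemma}\label{localization}
If $\Sigma$ is a torus and $Q$ is balanced, then $M\cong\mathbb Z^3$ and $Z[\sigma^{-1}]\cong e_iA[\sigma^{-1}]e_i\cong k[M]$. Otherwise $Z[\sigma^{-1}]=k[\sigma^{\pm1}]$.
\end{Lemma}

\begin{proof}
In $A[\sigma^{-1}]$ the arrows are invertible, and the relations say that each unit cycle equals the central element $\sigma$. Contracting a spanning tree and merging the faces, we obtain a matrix algebra over $k[G]$, where
$$G=\langle x_1,y_1,\dots,x_g,y_g,\sigma\mid\sigma\text{ central},\ \textstyle\prod_j[x_j,y_j]=\sigma^e\rangle.$$
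Here $g$ is the genus, and $e$ is the number of positive faces minus the number of negative faces. If $g=1$ and $e=0$, then $G\cong\mathbb Z^3$ equals its abelianization $M$. Otherwise the elements of $G$ with finitely many conjugates form the infinite cyclic group $\langle\sigma\rangle$.
\end{proof}

Now let $\Sigma$ be a torus, and suppose $Q$ has a perfect matching; then $Q$ is balanced. The \emph{cycle algebra} $S\subset k[M]$ is generated by the monomials $\bx^{\deg p}$ of all cycles. The \emph{ghor center} $R$ is spanned by the $\bx^u$ such that there is a cycle of degree $u$ at every vertex. For nondegenerate $Q$ these are the rings of \cite{B1}, where two cycles receive the same monomial exactly when they have the same degree. The center is $M$-graded, so
$$\Zo\subseteq R\subseteq S$$
are all spanned by monomials. We write $\bar z$ for the image of $z\in Z$ in $\Zo$.

The perfect matchings are linear forms on $M$ with value $1$ on $\sigma$, and $\Delta$ is their convex hull. It may be a segment or a point if $Q$ is degenerate. For a nonempty face $\tau$ of $\Delta$, set
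$$C:=\{u\in M_{\mathbb R}\mid D(u)\geq0\text{ for all }D\},\qquad F_\tau:=\{u\in C\mid D(u)=0\text{ for all }D\in\tau\}.$$
Let $K_\tau$ be the subquiver of arrows that belong to no matching on $\tau$. Since $M/\mathbb Z\sigma=H_1(\Sigma)$, the span of $F_\tau$ embeds in $H_1(\Sigma,\mathbb R)$. A cycle has degree zero if and only if it is contractible and avoids a perfect matching.

\begin{Lemma}\label{toric}
$S=k[C\cap M]$, and $K_\tau$ is the union of the nontrivial cycles with degree in $F_\tau$.
\end{Lemma}

\begin{proof}
Let $w\in\mathbb Z^{Q_1}$. Egerv\'ary's theorem \cite[Ch.~17]{S}, applied to the dual bipartite graph, gives integers $y_f$ indexed by the unit cycles such that $w-\sum y_ff\geq0$ and $\sum y_f=\min_DD(w)$. So if all $D(w)\geq0$, then $w$ is congruent to a nonnegative vector modulo differences of unit cycles. A nonnegative $1$-cycle is a sum of oriented cycles, and the first claim follows.

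A cycle with degree in $F_\tau$ clearly lies in $K_\tau$. Conversely, let $a$ be an arrow of $K_\tau$, and let $w$ represent a lattice point $u$ in the relative interior of $F_\tau$. Then $D(w-a)\geq0$ for all $D$. Hence $u$ is a sum of degrees of cycles, one of which contains $a$. All these degrees lie in the face $F_\tau$.
\end{proof}

Thus $S$ is a normal toric ring of dimension $3$. The locus $\sigma=0$ in $\Spec S$ is the union of the orbits $O_\tau$, and $\bx^u$ is nonzero on $O_\tau$ if and only if $u\in F_\tau$. If $Q$ is nondegenerate, then $F_\Delta=0$ and no nontrivial cycle has degree zero.

\subsection{Depictions and geometric dimension}

\begin{Definition}\cite[Definition 3.1]{B5}
A finitely generated domain $S'\supseteq P$ is a \emph{depiction} of $P$ if $\Spec S'\to\Spec P$ is surjective and
$$\{\mathfrak n\in\operatorname{Max}S'\mid P_{\mathfrak n\cap P}=S'_{\mathfrak n}\}=\{\mathfrak n\in\operatorname{Max}S'\mid P_{\mathfrak n\cap P}\text{ is noetherian}\}\neq\emptyset.$$
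The \emph{geometric dimension} $\gdim\p$ of $\p\in\Spec P$ is $\dim P$ minus the least height of a prime lying over $\p$ in any depiction of $P$.
\end{Definition}

\subsection{Diamonds, columns, and combed surfaces}

The \emph{diamond} of an arrow $d$ is the disc obtained by gluing its two faces along $d$. It has \emph{diagonal} $d$ and \emph{sides} $d^\pm$.

A \emph{zigzag} is a cycle $a_rb_r\cdots a_1b_1$, with the $a_j$ distinct, for which there are positive unit cycles $a_jb_js_j$ and negative unit cycles $b_ja_{j-1}s_j'$, with indices modulo $r$. Gluing copies of these faces along the $a_j$ and $b_j$ gives an annulus. As in \cite{B1,B4}, we call it a \emph{column}. Its \emph{right side} is $s_1\cdots s_r$ and its \emph{left side} is $s_1'\cdots s_r'$. The $a_j$ cross it \emph{leftward} and the $b_j$ \emph{rightward}, and
\begin{equation}\label{slide}
s_ja_j\equiv a_{j-1}s_j',\qquad b_js_j\equiv s_{j+1}'b_{j+1}.
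\end{equation}

We need a standard fact about planar quivers.

\begin{Lemma}\label{planar}
Let $K$ be a quiver in the plane without sources, sinks or nontrivial cycles. Suppose $K$ cuts each disc bounded by arrows of $K$ into finitely many diamonds. Then any two paths $p,q$ of $K$ with the same endpoints are related by flips across diamonds.
\end{Lemma}

\begin{proof}
The paths are simple and visit their common vertices in the same order, so we may assume they bound a disc. We induct on its number of diamonds, the case of one being clear. Extend an interior arrow of $K$ in both directions to a chord $r$ of the disc. If $r$ runs from $p$ to $q$, factor $p=p_1p_2$ and $q=q_1q_2$ at its ends. Then $p_1p_2\equiv p_1rq_2\equiv q_1q_2$ by induction. If both ends lie on $p$, replace the intervening part of $p$ by $r$, and apply induction twice. The remaining cases are symmetric.
\end{proof}

\begin{Definition}
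Let $W$ be a finite quiver on a torus or compact annulus whose faces are bounded by oriented cycles. We call $W$ \emph{combed} if it is given a subquiver $K$ of \emph{inner} arrows, containing all vertices and the boundary, such that:
\begin{enumerate}
\item each region of the complement of $K$ is a diamond or a column, and there is a column if $W$ is an annulus;
\item each inner arrow lies on an inner cycle, and no nontrivial inner cycle is contractible;
\item if there are columns, then all simple inner cycles have the same homotopy class $t$.
\end{enumerate}
\end{Definition}

The diagonals together with the leftward arrows form a perfect matching $D^{\mathrm l}$ of $W$. The diagonals together with the rightward arrows form another, $D^{\mathrm r}$. Let $E$ be the path algebra of $W$ modulo $d^+=d^-$ for all arrows $d$ not on the boundary. A class $\gamma$ in the abelian group $\pi_1(W)$ is \emph{admissible} if each inner arrow and each side of a diamond lies on an inner cycle of class $\gamma$. If there are columns, then $t^n$ is admissible for all large $n$.

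\begin{Lemma}\label{normalform}
Let $W$ be combed and $\gamma$ admissible.
\begin{enumerate}
\item Homotopic inner paths are equal in $E$.
\item If $c_v$ is the inner cycle of class $\gamma$ at the vertex $v$, then $c:=\sum_vc_v$ is central in $E$.
\item $E[c^{-1}]$ has a basis $\sigma^np_\delta$, where $n\geq0$ and $\delta$ ranges over the homotopy classes of curves between vertices. Here $p_\delta$ has class $\delta$, and $\min(D^{\mathrm l}(p_\delta),D^{\mathrm r}(p_\delta))=0$. Moreover $p_\delta p_\epsilon=\sigma^rp_{\delta\epsilon}$, where $r$ counts the columns of the universal cover that $\delta$ crosses and $\epsilon$ crosses back.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Apply Lemma \ref{planar} in the universal cover, where columns become unbounded strips.

(2) If $ay$ is an inner cycle of class $\gamma$, then $ca=aya=ac$. If $d$ is a diagonal and $yd^+$ is an inner cycle of class $\gamma$, then $cd=y\sigma=\sigma y=dc$. For the arrows that cross a column, use \eqref{slide}.

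(3) In $E[c^{-1}]$ the inner arrows are invertible, and a diagonal $d$ equals $\sigma(d^+)^{-1}$. A product of inner arrows and their inverses, or inner walk, depends only on its homotopy class. Each component of the complement of the columns retracts onto the side of any adjacent column. So \eqref{slide} allows us to move an inner walk past a crossing arrow, exchanging that arrow for any other of the same direction in its column. Two successive crossings in opposite directions may therefore be removed by $a_jb_j=\sigma s_j^{-1}$ or $b_ja_{j-1}=\sigma s_j'^{-1}$. For the same reason, a product of inner walks and crossings of one direction is determined by its homotopy class $\delta$; call it $p_\delta$. This gives a spanning set and the product rule. Finally, $E[c^{-1}]$ is the linear span of a category, and the morphisms $\sigma^np_\delta$ are distinguished by their homotopy classes and their values under $D^{\mathrm l}$.
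\end{proof}

\begin{Lemma}\label{cover}
Let $W$ be a combed torus that covers $(\Sigma,Q)$, and let $c$ be the image of an inner cycle. Then $c$ is not a term of any element of $T$.
\end{Lemma}

\begin{proof}
Otherwise $\sigma^nc\equiv\sigma^np$ for some $n$ and some path $p\not\equiv c$. The flips lift to $W$. Thus the lift of $p$ is homotopic to that of $c$, and avoids $D^{\mathrm l}$ and $D^{\mathrm r}$. It is therefore inner, and $p\equiv c$ by Lemma \ref{normalform}.1.
\end{proof}

\section{Proof of main theorems}

We begin with a direct verification that $\Spec Z$ can be reducible.

\begin{Example}\label{counterexample}
Let $Q$ have vertices $0,\dots,4$ and arrows
\begin{gather*}
x\colon0\to0,\quad p\colon1\to2,\quad q\colon2\to1,\quad a,c\colon1\to0,\quad b,d\colon0\to2,\\
a'\colon2\to3,\quad b'\colon3\to1,\quad c'\colon2\to4,\quad d'\colon4\to1.
\end{gather*}
The positive unit cycles are $abq$, $a'b'p$, $xdc'd'c$, and the negative ones are $cdq$, $c'd'p$, $xba'b'a$. The link of each vertex is a circle and $5-11+6=0$, so $\Sigma$ is a torus. There are nine perfect matchings,
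$$\{x,p,q\},\qquad\{p,\ a\text{ or }b,\ c\text{ or }d\},\qquad\{q,\ a'\text{ or }b',\ c'\text{ or }d'\},$$
so $Q$ is nondegenerate. The relations of $a,b,a',b'$ are
$$bq=xba'b',\qquad qa=a'b'ax,\qquad b'p=b'axb,\qquad pa'=axba'.$$
Put $w:=axbq$ and $f:=(pq)^4-w^4$. Then
$$(pq)a=\sigma ax=wa,\qquad bq(pq)=\sigma xbq=bqw,\qquad\sigma pq=pq\,abq=\sigma w.$$
Hence $fa=bqf=\sigma f=0$. Moreover $w^2\in\sigma A$, so $f$ commutes with $pq$. The same holds with $c,d,c',d'$ in place of $a,b,a',b'$. This gives the same $f$, since $w':=cxdq$ satisfies $w^4=w^2w'^2=w'^4$. It follows that
$$z:=pqf+qfp$$
commutes with $p$ and $q$, and is killed on both sides by all other arrows. Thus $z\in Z$ and $\sigma z=0$.

Setting $p=q=1$ and all other arrows to zero defines a representation of $A$ supported on the vertices $1,2$, and $z$ acts on it as the identity. So neither $z$ nor $\sigma$ is nilpotent, and $\hat Z$ is not a domain. Since $\sigma$ is a zero divisor, $Q$ is not cancellative, and $A$ is nonnoetherian by Theorem \ref{criterion} below.
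\end{Example}

\subsection{Bands and the Krull dimension}

In this subsection $Q$ is arbitrary. A path is \emph{reduced} if it is not in $\sigma A$. A path $p$ is \emph{extendable} if $apb$ is a reduced path for some arrows $a,b$. A nontrivial cycle is \emph{persistent} if all its powers are reduced.

\begin{Lemma}\label{cancel}
If $pr\equiv qr$ and $prb$ is reduced for some arrow $b$, then $p\equiv q$. Symmetrically, if $rp\equiv rq$ and $arp$ is reduced for some arrow $a$, then $p\equiv q$.
\end{Lemma}

\begin{proof}
We show by induction on $n$ that if $n$ flips turn $pr$ into $qr$, then at most $n$ flips turn $p$ into $q$. Removing one arrow at a time, we may suppose $r$ is an arrow, with head $i$.

A flip that involves the last arrow exchanges a final $d^\pm$ with $d^\mp$, for some arrow $d$ leaving $i$. It thus moves the last arrow across $d$, to the next incoming arrow around $i$. Since $prb$ is reduced, $d\neq b$. The last arrow therefore makes a closed walk on the circle of incoming arrows cut open at $b$. If it never moves, we are done. Otherwise it turns back at some point, and the sequence of flips contains
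$$yd^\pm\to yd^\mp\to\cdots\to y'd^\mp\to y'd^\pm.$$
If the middle part has $j$ flips, then by induction at most $j$ flips turn $y$ into $y'$. We may therefore shorten the whole sequence by at least two flips, and conclude by induction.
\end{proof}

\begin{Lemma}\label{terms}
Let $z\in Z$.
\begin{enumerate}
\item If $p$ is a term of $z$ and $pr$ is extendable, then $pr\equiv rp'$ for some term $p'$ of $z$.
\item If $z\in Z_+$ has no power in $\sigma A$, then $z$ has a persistent term.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Lemma \ref{cancel}, $pr$ is a term of $zr=rz$.

(2) We adapt the proof of Dietzmann's lemma in group theory. Say $z$ has $N$ terms. For each $n$ there is an extendable product of $Nn$ terms, since $z^{Nn+2}\notin\sigma A$. Some term $q$ occurs in it at least $n$ times. By (1) we can move these occurrences to the front one after another, changing only the factors they pass. So $q^n$ is reduced. One term $q$ serves for infinitely many $n$, and it is persistent.
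\end{proof}

Two persistent cycles $c,c'$ have the same \emph{germ} $[c]=[c']$ if $c^m\equiv c'^n$ for some $m,n\geq1$. We form a quiver whose vertices are the germs. For each persistent cycle $ay$ with first arrow $a$, it has an \emph{inner} arrow $[ay]\to[ya]$ lying over $a$. By Lemma \ref{cancel}, $a$ and either endpoint determine the other endpoint. Thus paths of $Q$ have at most one lift with a given tail or head. We often use the same name for a path and its lift.

By induction on length, a path $p$ lifts at the germ $v$ if and only if $v=[py]$ for some $y$, and the lift then ends at $[yp]$. It follows that inner paths are extendable, that flips of inner paths lift, and that each persistent cycle lifts to a cycle at its own germ. It also follows that every component is strongly connected.

\begin{Definition}
A \emph{band} is a component of the quiver of germs, with a diamond attached along each pair of inner paths $d^+,d^-$ with a common tail.
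\end{Definition}

\begin{Lemma}\label{bands}
Let $X$ be a band.
\begin{enumerate}
\item The map $X\to\Sigma$ is locally injective, so $X$ is a deformation retract of an oriented surface. At each vertex, the outgoing inner arrows and incoming diagonals form a \emph{fan}: a run of consecutive arrows of $Q$ that begins and ends with inner arrows. So do the incoming inner arrows and outgoing diagonals.
\item No nontrivial inner cycle is contractible in $X$. Two inner paths with the same tail are homotopic in $X$ if and only if they are equal in $A$.
\item If $X$ is finite, then it is either a combed torus covering $\Sigma$, or \emph{annular}: its surface is an annulus, and its boundary consists of one simple inner cycle on the left and one on the right.
\item If one vertex of $X$ is the germ of a term of $z\in Z$, then all are. In particular, $X$ is finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
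(1) A diagonal and an inner arrow over the same arrow of $Q$ cannot share a tail or a head, since there would then be an inner path over a unit cycle. Together with the uniqueness of lifts, this gives local injectivity. Any two inner arrows leaving $v$ begin representatives of one cycle with germ $v$. In a sequence of flips between these, the first arrow moves across one diagonal at a time. Moreover, both neighbors of a diagonal are inner. This gives the first fan, and the second is symmetric.

(2) The number of diamonds that start at a vertex is one less than the number of inner arrows leaving it. So a finite band has Euler characteristic zero. The same count applies to a disc in the universal cover bounded by a simple inner cycle, because the disc meets each outgoing fan in a smaller fan. Hence there is no such disc. The second claim follows from Lemma \ref{planar} and the lifting of flips.

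(3) The surface is a torus or an annulus, since its Euler characteristic is zero. In the first case $X\to\Sigma$ is a covering. In the second, all simple inner cycles have the same class. Indeed, if both generators of $\pi_1(X)$ occurred, we could insert them into a cycle through all vertices and obtain a contractible inner cycle.

An inner arrow with no face of $X$ on its left is leftmost in both its fans. At each vertex, the leftmost incoming inner arrow has a face on its left if and only if the leftmost outgoing one does, as the face must contain both. So these arrows form disjoint simple cycles, and likewise on the right. These cycles are the two boundary curves. Being parallel, one is on the left and one on the right.

(4) Let $c$ be a persistent term and suppose $c^n\equiv ay$. By Lemma \ref{terms}.1, $ca\equiv ac'$ for a term $c'$. Then $ac'^n\equiv aya$, so $c'^n\equiv ya$. Thus the inner arrow $a$ at $[c]$ ends at $[c']$.
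\end{proof}

The two fans at a vertex $v$ are separated by the \emph{left gap} and the \emph{right gap}, which consist of the ends of arrows of $Q$ that do not lift to $X$ at $v$. A vertex with nonempty left gap lies on the left boundary.

Let $X$ be annular, and let $t_v$ be a simple inner cycle at $v$. By Lemma \ref{bands}, the inner cycles at $v$ are the powers of $t_v$, and these are distinct in $A$. Hence
\begin{equation}\label{rigid}
\text{every nontrivial inner cycle at a vertex $v$ of an annular band has germ $v$.}
\end{equation}

\begin{Lemma}\label{character}
For an annular band $X$, the map
$$\chi_X\colon Z\to k[t],\qquad z\mapsto\sum_{n\geq0}(\text{coefficient of $t_v^n$ in $z$})\,t^n,$$
is an algebra homomorphism, and is independent of the vertex $v$ of $X$.
\end{Lemma}

\begin{proof}
The fundamental groupoid of $X$ on its vertices spans a matrix algebra over $k[t^{\pm1}]$. Sending a path to the sum of its inner lifts defines a homomorphism $\rho$ from $A$ to this algebra, and $\chi_X(z)$ is the $(v,v)$ entry of $\rho(z)$.

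If all powers of $t_v$ lift at $v'$, then one of them lifts to a cycle at $v'$, since $X$ is finite and lifts are unique. So $v'=v$ by \eqref{rigid}. Therefore $\rho(t_v^n)=t^ne_v$ for large $n$. Consequently $\rho(z)$ commutes with each $e_v$, hence with each inner arrow $e_v\rho(a)$, and is a scalar matrix.
\end{proof}

\begin{Theorem}\label{dimension}
Every prime of $Z$ contains $T$, or is a vertex point, or contains $\ker\chi_X$ for an annular band $X$ through the germ of a term of an element of $T$. Consequently Theorem \ref{main1}.1 holds.
\end{Theorem}

\begin{proof}
(i) We first claim that an element $z\in T\cap Z_+$ killed by all $\chi_X$ is nilpotent. If not, then no power of $z$ lies in $\sigma A$, since $z\in T$. So $z$ has a persistent term $c$ by Lemma \ref{terms}. The band $X$ of $[c]$ is finite by Lemma \ref{bands}.4, and is annular by Lemma \ref{cover}. Thus $c$ is a power of $t_{[c]}$, and $\chi_X(z)\neq0$.

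(ii) Suppose the prime $\p$ contains neither $T$ nor $Z_+$, and choose $z\in(T\cap Z_+)\setminus\p$. Each band with $\chi_X(z)\neq0$ contains the germ of a term of $z$, so there are finitely many. By (i), the product of $z$ and their kernels $\ker\chi_X$ consists of nilpotent elements. Hence $\p$ contains one of these kernels.

(iii) By Lemma \ref{localization}, $T$ is a minimal prime. The dimension of $\Zo$ is at least that of $Z[\sigma^{-1}]$ and at most its transcendence degree. So it is $3$ for a balanced quiver on a torus, and $1$ otherwise. Finally, $Z/\ker\chi_X\subseteq k[t]$ has dimension at most $1$.
\end{proof}

\subsection{Tubes}

In this subsection $Q$ has no bigons.

\begin{Definition}\label{tubedef}
A column $\zeta$ is the \emph{left column} of an annular band $X$ if the left boundary of $X$ is the right side $s_1\cdots s_r$ of $\zeta$, and the left gap between $s_j$ and $s_{j+1}$ is $\{a_j,b_{j+1}\}$. Right columns are defined symmetrically. A \emph{tube} of \emph{width} $m\geq1$ is a sequence
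$$\zeta_0,\ X_1,\ \zeta_1,\ \dots,\ X_m,\ \zeta_m$$
in which $X_j$ is an annular band with right column $\zeta_{j-1}$ and left column $\zeta_j$, and neither the right side of $\zeta_0$ nor the left side of $\zeta_m$ is persistent.
\end{Definition}

A band determines its columns, and a column determines its neighboring bands by \eqref{rigid}. So the bands of a tube are distinct, different tubes have no band in common, and a tube is determined by $\zeta_0$. Gluing the pieces of a tube gives a combed annulus $W$. The map $W\to\Sigma$ is a local homeomorphism on the interior, and the interior vertices of $W$ are those of the bands.

\begin{Proposition}\label{findtube}
If $c$ is a persistent term of $z\in T$, then the band $X$ of $[c]$ belongs to a tube.
\end{Proposition}

\begin{proof}
As before, $X$ is annular and each of its vertices is the germ of a term of $z$.

(i) We claim that $X$ has a left column. Let $a$ be an outgoing arrow in the left gap at $v$, and take $c$ to be a term with germ $v$. Suppose that for no representative $\tilde c$ of $c$ does a flip of $\tilde ca$ involve the last arrow. Then the class of $ca$ consists of the paths $\tilde ca$, so $ca$ is a term of $za=az$. But then some $\tilde c$ begins with $a$, and $a$ is inner at $v$, a contradiction.

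Hence there is an inner path $s$ ending at $v$ such that $sab$ is a unit cycle for some arrow $b$. It is nontrivial because there are no bigons. Its last arrow is adjacent to $a$, so it is the leftmost incoming inner arrow, and the unit cycle is positive. In particular $a$ is the only outgoing arrow in the gap, which therefore consists of $a$ and one incoming arrow.

The path $s$ lies on the left boundary, because a face of $X$ to the left of one of its arrows would contain all of $s$. The left gap at the tail of $s$ is nonempty, since otherwise $bs=a^+$ would be inner and there would be such a face. So $b$ is the incoming arrow of that gap. Finally, some left gap is nonempty, as otherwise the boundary would wind around a unit cycle. Cutting the boundary at its nonempty gaps thus exhibits a left column $\zeta$.

(ii) Suppose the left side $s_1'\cdots s_r'$ of $\zeta$ is persistent, with band $X'$. We claim that $X'$ contains the germ of a term of $z$ and has right column $\zeta$.

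Let $c$ be a term whose germ is the tail of $a_j$ in $X$. It is equivalent to a power of the left boundary. By \eqref{slide}, $ca_j\equiv a_jc'$, where $c'$ is the corresponding power of the left side of $\zeta$. If an inner arrow over $a_j$ ended at $[c']$, then $c'^n\equiv ya_j$ for some $n,y$. Lemma \ref{cancel} would give $c^n\equiv a_jy$, although $a_j$ is not inner at $[c]$. Similarly, no inner arrow over $b_j$ starts at $[c']$. Being adjacent, neither is a diagonal, and so $a_j,b_j$ form the right gap at $[c']$.

Glue $X$ and a disjoint copy of $X'$ to the two sides of $\zeta$. Lifts to this complex are still unique. Consider its paths that consist of inner arrows and leftward arrows. A subpath over some $d^\pm$ is either inner, or runs along a face of $\zeta$ and omits exactly its rightward arrow. In both cases the flip lifts to a path of the same kind. No subpath lies over a unit cycle, since each face of $\zeta$ has a rightward arrow. All these paths are therefore reduced, and $ca_j$ is extendable.

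By Lemmas \ref{terms}.1 and \ref{cancel}, $c'$ is a term of $z$. So $X'$ is annular, and has a right column by the mirror image of (i). This column contains the corner $a_jb_j$, and hence is $\zeta$.

(iii) Repeat (i) and (ii) in both directions. Since $z$ has finitely many terms, either we obtain a tube or the sequence closes up. In the latter case its pieces glue to a combed torus covering $\Sigma$, contrary to Lemma \ref{cover}.
\end{proof}

\begin{Proposition}\label{tubecenter}
For each tube $W$ of width $m$ there is an element $z_W\in T\cap Z_+$ such that
$$Z[z_W^{-1}]\cong k[t^{\pm1},\sigma]/(\sigma^{\lceil m/2\rceil}).$$
For each band $X$ of $W$, the map $\chi_X$ is given by reduction modulo $\sigma$, and $\chi_X(z_W)$ is a power of $t$. For all other annular bands, $\chi_X(z_W)=0$.
\end{Proposition}

\begin{proof}
(i) We first construct a model for the localization. Let $B$ be the algebra $E$ of $W$ modulo its boundary vertices. Let $B_t$ be obtained by inverting the central elements $t^n=\sum_vt_v^n$ for large $n$, where $t_v$ is the simple inner cycle at $v$. For a vertex $v$ of $X_j$, put $h_v:=\min(j,m+1-j)$. By Lemma \ref{normalform}.3, $e_vB_te_{v'}$ is free of rank one over
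$$k[t^{\pm1},\sigma]/(\sigma^{\min(h_v,h_{v'})}).$$
A central element of $B_t$ is thus a compatible family of residues modulo the $\sigma^{h_v}$. Since $\max h_v=\lceil m/2\rceil$, the center of $B_t$ is $k[t^{\pm1},\sigma]/(\sigma^{\lceil m/2\rceil})$.

Sending a path to the sum of its lifts that avoid the boundary defines a homomorphism $\rho\colon A\to B$. Let $v\neq v'$ be interior vertices. If all powers of $t_v$ have such lifts at $v'$, then one of them is a cycle. It is not inner by \eqref{rigid}, so in $B_t$ it is a multiple of $\sigma$, and is nilpotent. Therefore
\begin{equation}\label{idempotent}
\rho(t_v^n)=t^ne_v\quad\text{in $B_t$, for all large $n$.}
\end{equation}

(ii) We next construct central elements of $A$. For each interior vertex $v$, choose a path $p$ in $W$ to a boundary vertex $v'$ and a path $p'$ in $Q$ with $pp'\equiv\sigma^l$, where $l$ is independent of $v$. Since the boundary cycles are not persistent, for large $n$ we have in $A$
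$$\sigma^lt_v^n=p\,t_{v'}^n\,p'\in\sigma^{l+1}A.$$
Fix such an $n$, and choose cycles $w_v\in\sigma A$ with $\sigma^lw_v=\sigma^lt_v^n$. At boundary vertices take $w_v=t_v^n$. For $j>l$, set
$$y_{v,j}:=t_v^{nj}-w_v^j\in A,\qquad z_j:=\sum_vy_{v,j}.$$
For each arrow $a\colon v\to v'$ of $W$ we have $\sigma^l(w_va-aw_{v'})=0$. Since $w_v,w_{v'}\in\sigma A$, a telescoping sum gives $w_v^ja=aw_{v'}^j$. Hence
$$y_{v,j}\,a=a\,y_{v',j},\qquad y_{v,j}\,t_v^n=y_{v,j+1},\qquad\sigma^ly_{v,j}=0,$$
and $y_{v,j}=0$ on the boundary. Summing over the lifts of an arrow shows that $z_j$ is central, so $z_j\in T\cap Z_+$. By \eqref{idempotent}, $\rho(z_j)=t^{nj}$ in $B_t$ for large $j$.

(iii) Finally, we compare $A$ with $B_t$. Define a linear map $\theta_j\colon B\to A$ by sending a path $p$ with tail $v$ to $y_{v,j}p$. This is well defined, since $y_{v,j}p=0$ if $p$ meets the boundary. It satisfies
$$\theta_j(\rho(\alpha))=z_j\alpha,\qquad\theta_j(t^n\beta)=\theta_{j+1}(\beta).$$
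So an element of $B$ that vanishes in $B_t$ is killed by $\theta_j$ for all large $j$. It follows that each element of $\ker(A\to B_t)$ is killed by $z_j$ for all large $j$. It also follows that, for a fixed large $i$, we have $z_jz_i=z_{j+i}$ for all large $j$. Fix such a $j$, and put $z_W:=z_jz_i=z_{j+i}$.

Then $z_W^r$ is a multiple of $z_{j+ri}$, so $A[z_W^{-1}]\to B_t$ is injective. It is surjective, since by \eqref{idempotent} its image contains each $e_v$, and so each arrow $e_v\rho(a)$. Taking centers gives the isomorphism and the description of $\chi_X$. The last claim holds because the only reduced terms of $z_W$ are powers of the $t_v$ for interior vertices $v$.
\end{proof}

\begin{Theorem}\label{components}
Theorem \ref{main1}.2 holds.
\end{Theorem}

\begin{proof}
By Proposition \ref{tubecenter}, the bands of a tube $W$ share one prime $\p_W:=\ker\chi_X$, and different tubes have different primes. The ring $k[t]$ is finite over $Z/\p_W$. So the closure of $\p_W$ is a curve, consisting of the open set $z_W\neq0$ and the vertex point $t=0$. It is therefore an irreducible component, and is distinct from $\Spec\Zo$ since $z_W\in T$. By Theorem \ref{dimension} and Proposition \ref{findtube}, any further component is a vertex point.
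\end{proof}

\begin{Example}\label{family}
The cycles $x$ and $pq$ cut the torus of Example \ref{counterexample} into two annuli. Between them, along $pq$, insert $m-1$ copies of the column that consists of four triangles. The result is an annulus bounded by two loops and containing $m$ parallel $2$-cycles. Given $m_1,\dots,m_r$, glue the corresponding annuli cyclically along their loops.

The loops and the arrows of these $2$-cycles form a perfect matching. If instead we choose one arrow from each $2$-cycle, then two faces of each piece remain unmatched, and they share an arrow. Every other arrow is such a shared arrow for some choice, so the quiver is nondegenerate. The powers of the $2$-cycles admit no flips, so each $2$-cycle is a band. The outer sides $(xba')(b'ax)$ and $(xdc')(d'cx)$ contain unit cycles. We thus obtain tubes of widths $m_1,\dots,m_r$, which proves Theorem \ref{main1}.3.
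\end{Example}

\subsection{The principal component on a torus}

In this subsection $\Sigma$ is a torus, $Q$ has a perfect matching, and bigons are allowed. The ring $P$ is as in Theorem \ref{main2}. For $z=\sigma$ and nondegenerate $Q$, a version of the next lemma appears in \cite{B2}.

\begin{Lemma}\label{conductor}
Let $z\in Z$ be such that the rings $e_iA[z^{-1}]e_i$ are commutative. Suppose there is an $l$ such that for all vertices $i,j$ there are $p\in e_iAe_j$ and $q\in e_jAe_i$ with $pq=z^le_i$ and $qp=z^le_j$. Then $\bar z^NS\subseteq\Zo$ for some $N$. In particular, $\sigma^NS\subseteq\Zo$ for some $N$.
\end{Lemma}

\begin{proof}
Let $c$ be a cycle at $j$. Choose $p_i,q_i$ as above for each $i$, and set $y_n:=\sum_ip_ic^nq_i$. For an arrow $a\colon i\to i'$,
$$z^l[y_n,a]=p_i\,[c^n,q_iap_{i'}]\,q_{i'}.$$
Some power $z^r$ kills all the commutators $[c,q_iap_{i'}]$, and hence all $[c^n,q_iap_{i'}]$. Thus $z^{r+l}y_n$ is central for every $n\geq0$, with image $\bar z^{r+2l}\bx^{n\deg c}$. The claim follows since $S$ is generated by finitely many cycles.
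\end{proof}

\begin{Proposition}\label{regular}
Let $u\neq0$ be a lattice point in the relative interior of $F_\tau$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\tau$ is regular;
\item[(b)] $\tau\neq\Delta$, no nontrivial cycle has degree zero, and every vertex lies on an arrow of $K_\tau$;
\item[(c)] some positive power of $\bx^u$ lies in $P$.
\end{enumerate}
In this case $Q$ is combed with inner quiver $K_\tau$, and there is a $z\in Z$ such that $\bar z$ is a positive power of $\bx^u$ and $Z[z^{-1}]=S[\bx^{-u}]$. If $\tau$ is a corner, then moreover $\bar z^NS\subseteq\Zo$ for some $N$.
\end{Proposition}

\begin{proof}
Write $K:=K_\tau$, and let $\Gamma$ be the union of the matchings on $\tau$, regarded as a subgraph of the dual graph of $Q$. By Lemma \ref{toric}, each component of $K$ is strongly connected, and the matchings on $\tau$ are exactly those contained in $\Gamma$.

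(a) $\Rightarrow$ (b). If $\tau$ is a corner, then $\Gamma$ is a single matching. If $\tau$ is a side, choose matchings $D_0,D_1$ at its ends. Their symmetric difference is a disjoint union of simple closed curves, of which at least $\ell(\tau)$ are noncontractible. We may switch $D_0$ along any subset of these curves. Since there are only $2^{\ell(\tau)}$ matchings on $\tau$, all the curves are noncontractible and $\Gamma=D_0\cup D_1$. In both cases no region of $\Sigma\setminus\Gamma$ is a disc, so no vertex of $Q$ has all its arrows in $\Gamma$.

(b) $\Rightarrow$ (a), (c). No nontrivial cycle of $K$ is contractible. If $\tau$ is a corner, then $K$ has two cycles with independent homology classes, and every nontrivial cycle of $K$ meets one of them. So $K$ is connected, and all regions of $\Sigma\setminus K$ are discs.

If $\tau$ is a side, then $F_\tau$ is a ray, and all simple cycles of $K$ have the same class. Each component of $K$ has a leftmost simple cycle: an arrow to the left of a simple cycle lies on another one, which either lies further left or can be spliced with the first to give such a cycle. Likewise it has a rightmost one. So each region of $\Sigma\setminus K$ is a disc, or an annulus between two parallel cycles.

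Since $K$ contains all vertices, each region retracts onto a component of $\Gamma$. Every edge of $\Gamma$ lies in a perfect matching of $\Gamma$, so a component with a leaf is a single edge. The discs are therefore diamonds, and each annulus is a ring of faces of alternating signs. The arrows on its right boundary lie in positive faces, and those on its left boundary in negative faces, so it is a column. Hence $Q$ is combed.

A matching on $\tau$ consists of the diagonals and, in each column, either the leftward or the rightward arrows. Changing this choice from leftward to rightward changes its class by the same primitive vector for every column. So there are $\ell(\tau)$ columns and $2^{\ell(\tau)}$ matchings, and $D^{\mathrm l},D^{\mathrm r}$ are the ends of $\tau$. This proves (a).

Some positive multiple of $u$ has an admissible class. This is clear for a side. For a corner, take an inner cycle $c$ containing all inner arrows and all sides of diamonds. For large $n$, the element $nu-\deg c$ of $F_\tau$ is a sum of degrees of inner cycles, which we insert into $c$.

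Let $z$ be the resulting central element of Lemma \ref{normalform}.2; its image is a power of $\bx^u$, proving (c). By Lemma \ref{normalform}.3, $A[z^{-1}]$ embeds in $A[\sigma^{-1}]$, and each $e_iA[z^{-1}]e_i$ is spanned by the monomials on which $D^{\mathrm l}$ and $D^{\mathrm r}$ are nonnegative. Therefore $Z[z^{-1}]=S[\bx^{-u}]$. If $\tau$ is a corner, then any two vertices are joined by an inner path, and Lemma \ref{conductor} applies to $z$.

(c) $\Rightarrow$ (b). Since $P\subseteq R$, every vertex lies on a nontrivial cycle with degree in $F_\tau$. This suffices if $Q$ is nondegenerate. In general $P=\Zo$, and there is a $z\in Z$, homogeneous of degree $nu$, with $\bar z\neq0$. It has a term at every vertex.

Suppose $q$ is a nontrivial cycle of degree zero at a vertex $i$. Products of $q$ and terms of $z$ avoid a perfect matching, and so are persistent. By Lemmas \ref{cancel} and \ref{terms}.1, the rule $pq\equiv qp'$ permutes the terms at $i$. Replacing $q$ by a power, we may assume $cq\equiv qc$ for a term $c$. Then $c$ and $q$ lift to commuting cycles at $[cq]$, in a possibly infinite band $X$. By Lemma \ref{bands}.2, $q$ is noncontractible in $X$, although it is contractible in $\Sigma$. So $X$ is not a closed surface, and $\pi_1(X)$ is free. Hence a nonzero power of $c$ is homotopic to a power of $q$. This is impossible, since $u$ has nonzero homology class.

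Finally suppose $\tau=\Delta$, so that $F_\tau$ is a line or a plane. If it is a line, then some cycle has degree a negative multiple of $u$. A power of it, times a power of a term of $z$, has degree zero. If it is a plane, then $K$ is connected as above. Take a cycle $c$ of $K$ through all vertices, and insert cycles whose degrees sum to $-\deg c$. In both cases we obtain a nontrivial cycle of degree zero, which we have just excluded.
\end{proof}

\begin{Theorem}\label{depiction}
Theorem \ref{main2}.1 holds, with $\m_0$ the span of the nonconstant monomials of $P$. If some irregular face $\tau$ has $F_\tau\neq0$, then $P_{\m_0}$ is nonnoetherian.
\end{Theorem}

\begin{proof}
(i) By Proposition \ref{regular} for $\tau=\Delta$, no nonconstant monomial of $P$ is a unit of $S$. So $\m_0$ is a maximal ideal. Each nonconstant monomial $\bx^u\in P$ satisfies $P[\bx^{-u}]=S[\bx^{-u}]$. For $u$ on the boundary of $C$, this follows from Proposition \ref{regular}. For $u$ in the interior, a power of $\bx^u$ lies in $\sigma^NS$, and we use Lemma \ref{conductor}. Thus $\Spec S\to\Spec P$ is an isomorphism over the complement of $\m_0$.

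(ii) The orbit $O_\tau$ lies over $\m_0$ if and only if $P$ has no nonconstant monomial with degree in $F_\tau$. By Proposition \ref{regular}, this means that no regular face contains $\tau$. Condition (b) passes to smaller faces, so it means that $\tau$ is irregular. The fiber contains $O_\Delta$, so the morphism is surjective.

(iii) Let $\tau$ be irregular, and let $h\neq1$ be a monomial with degree in the relative interior of $F_\tau$. We use the chain of ideals from \cite{B1}. All $\sigma^Nh^n$ lie in $P$. If $P_{\m_0}$ were noetherian, then
$$f\sigma^Nh^n=\sum_{j<n}f_j\sigma^Nh^j$$
for some $n$ and some $f,f_j\in P$ with $f\notin\m_0$. Comparing coefficients of $\sigma^Nh^n$ gives $h^{n-j}\in P$ for some $j<n$, contrary to Proposition \ref{regular}. So $P_{\m_0}$ is nonnoetherian, and $S$ is a depiction by (i) and (ii).

(iv) Suppose there is no irregular face with $F_\tau\neq0$. Then $F_\Delta=0$, and there is no nontrivial cycle of degree zero. So $K_\Delta$ has no arrows by Lemma \ref{toric}; that is, $Q$ is nondegenerate. All sides are regular, and step (i) of the next proof, which does not use the present theorem, gives $P=S$.
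\end{proof}

We now use two known results on nondegenerate dimer quivers on a torus. Both concern classes of paths, and so hold over any field. First, if $Q$ is cancellative, then $Z=k[C\cap M]$ and $A$ is a finite $Z$-module \cite{Br}, \cite[\S B.7]{Bo2}. Second, $Q$ is cancellative if it is \emph{properly ordered} \cite[Theorem 1.1]{IU}. This condition, due to Gulotta \cite{G}, concerns the zigzags as curves in the dual graph. It requires that none is null-homologous or meets itself in the universal cover, that no two in the same class pass through a common face of $Q$, and that those through each face occur in the cyclic order of their classes.

\begin{Theorem}\label{criterion}
If $Q$ is nondegenerate, then the following are equivalent: $Q$ is cancellative; all sides of $\Delta$ are regular; $Z$ is noetherian; $A$ is noetherian. If these fail, then $Z_\p$ is nonnoetherian exactly for $\p=\mathfrak z_0$.
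\end{Theorem}

\begin{proof}
By Remark \ref{bigons}, we may assume there are no bigons.

(i) Suppose all sides are regular. We claim that $Q$ is cancellative, and hence $Z=S$. Each corner carries a single matching. Number these $D_1,\dots,D_r$ so that the images of the $F_{D_j}$ run counterclockwise in $H_1(\Sigma,\mathbb R)$. Consider the combed structure of the side joining $D_{j-1}$ and $D_j$. A cycle with degree in the relative interior of $F_{D_j}$ must cross its columns leftward. So $D_{j-1}=D^{\mathrm l}$ and $D_j=D^{\mathrm r}$.

In passing from $D_{j-1}$ to $D_j$, the matched arrow of a face therefore either stays fixed or moves one step counterclockwise. In the second case the old and new arrows are consecutive on a zigzag whose class determines $j$. No step is thus taken twice, and as $j$ varies the matched arrow either goes once around the face or never moves. If it goes around one face, then it also moves in all adjacent faces. Since the $D_j$ are distinct, it goes around every face.

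Hence every zigzag is a column of some side of $\Delta$. It follows that the zigzags are simple noncontractible curves, that those in one class are disjoint, and that they meet each face in the cyclic order of their classes. So $Q$ is properly ordered, and the claim follows.

(ii) If $Q$ is cancellative, then $Z$ and $A$ are noetherian. If some side $\tau$ is irregular, then the quotient $\Zo_{\m_0}$ of $Z_{\mathfrak z_0}$ is nonnoetherian by step (iii) of the previous proof. Moreover, by Proposition \ref{regular} some vertex $i$ lies on no nontrivial cycle with degree in $F_\tau$. The same chain of ideals then shows that the image of $e_iAe_i$ in $k[M]$ is nonnoetherian, and so $A$ is nonnoetherian.

(iii) Let $\p\neq\mathfrak z_0$. By Theorem \ref{components}, either $\p$ omits some $z_W$, or $\p\supseteq T$. In the latter case $\p/T$ omits a nonconstant monomial, so $\p$ omits $\sigma$ or one of the elements $z$ of Proposition \ref{regular}. In every case the corresponding localization of $Z$ is finitely generated.
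\end{proof}

\begin{Theorem}\label{geometric}
Theorem \ref{main2}.3 holds.
\end{Theorem}

\begin{proof}
By step (iv) of the proof of Theorem \ref{depiction}, some irregular face has $F_\tau\neq0$. The fiber of $\Spec S$ over $\m_0$ therefore has dimension $2$ if some corner is irregular, and dimension $1$ otherwise. This is a lower bound for $\gdim\m_0$. Since $\m_0\neq0$, we have $\gdim\m_0\leq2$.

Let $S'$ be any depiction of $P$, and let $\m\neq\m_0$ be a closed point. Since $P_\m$ is noetherian, every maximal ideal $\mathfrak n$ of $S'$ over $\m$ satisfies $S'_{\mathfrak n}=P_\m$. So all primes over $\m$ are maximal, and $\gdim\m=0$. Moreover $S'\subseteq P_\m$.

Now suppose all corners are regular. The fiber in $\Spec S$ has codimension two and $S$ is normal. Hence, as in \cite{B6},
$$S'\subseteq\bigcap_{\m\neq\m_0}P_\m=S.$$
Let $J:=\{f\in S\mid fS\subseteq P\}$. This is a proper monomial ideal of $S$, and so an ideal of $S'$ contained in $\m_0$. By Lemma \ref{conductor} and Proposition \ref{regular}, its zero locus in $\Spec S$ misses the open orbit and the orbits of the corners. Since $S'/J\subseteq S/J$ are finitely generated algebras,
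$$\dim S'/J\leq\dim S/J\leq1.$$
Every prime of $S'$ over $\m_0$ contains $J$, and so has height at least $2$. Therefore $\gdim\m_0=1$.
\end{proof}

\begin{Remark}
Both values occur for nondegenerate quivers. In Example \ref{counterexample}, evaluating the matchings on $x$ and $adq$ gives the triangle with corners $(1,1)$, $(0,0)$, $(0,2)$. Each corner carries one matching, while the side of length two carries eight, so $\gdim\m_0=1$. If we instead subdivide one loop of the dimer quiver with one vertex and three loops, then one corner carries two matchings, so $\gdim\m_0=2$.
\end{Remark}

\end{document}
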